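\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[bbgreekl]{mathbbol}
\usepackage{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\prism}{\widehat{\mathbbl{\Delta}}}
\newcommand{\Sp}{\mathrm{Sp}}
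\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\QSyn}{\mathrm{QSyn}}
\newcommand{\QRSP}{\mathrm{QRSPerfd}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\TCR}{\mathrm{TCR}}
\newcommand{\TPR}{\mathrm{TPR}}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{A short construction of the motivic filtration on real topological cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Park's theorem that real topological Hochschild homology and its companions carry filtrations whose graded pieces are equivariant suspensions of prismatic and syntomic cohomology.
For odd $p$ we obtain the whole theorem.
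For $p=2$ we construct the filtrations for every quasisyntomic ring, and we prove completeness under a nilpotence condition.
Some condition is needed: the original statement is false for $\F_2[x_1,x_2,\ldots]$.
\end{abstract}
\maketitle

\section{Introduction}

Bhatt, Morrow, and Scholze \cite{BMS} filtered $\THH$, $\TC^-$, $\TP$, and $\TC$ of a quasisyntomic ring by prismatic and syntomic cohomology.
Their construction rests on two facts.
These theories satisfy quasisyntomic descent, and the first three are even on quasiregular semiperfectoid rings.

\medskip

On the real side,
Dotto, Moi, Patchkoria, and Reeh \cite{DMPR} proved B\"okstedt periodicity for $\THR(\F_p)$,
and Quigley and Shah \cite{QS22} described $\TCR$ as an equalizer.
Hornbostel and Park \cite{HP} and Yang \cite{Yan} constructed real Hochschild--Kostant--Rosenberg filtrations,
and \cite{HP} also treats $\THR$ of perfectoid rings.
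Building on \cite{HP},
Park \cite[Theorem 1.1]{Par} stated that the filtrations of \cite{BMS} have complete real refinements for all quasisyntomic rings.
Angelini-Knoll, Kong, and Quigley \cite{AKQ} extended the construction to ring spectra.

\medskip

In this article we give a shorter proof of Park's theorem, and we correct its statement at the prime $2$.
For a commutative ring $A$, put $\ol{A}:=A/2A$, let $\ol{A}^{[2]}\subset \ol{A}$ be the subring of squares, and set
\[
J_A:=\ker\big(\ol{A}\otimes_{\ol{A}^{[2]}}\ol{A}\to \ol{A}\big).
\]
If $A$ is $p$-complete and $p$ is odd, then $\ol{A}=0$, so $J_A=0$.
If $x_1,\ldots,x_d$ generate $\ol{A}$ as an algebra over $\ol{A}^{[2]}$,
then $J_A$ is generated by the square-zero elements $x_i\otimes 1-1\otimes x_i$, so $J_A^{d+1}=0$.

\begin{thm}[Theorem \ref{main}]
\label{intro.1}
For every quasisyntomic ring $A$,
there are natural exhaustive multiplicative filtrations with
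\begin{align*}
\gr^n \THR(A;\Z_p)&\simeq \Sigma^{n+n\sigma}\iota \cN^n \prism_A\{n\},
\\
\gr^n \TCR^-(A;\Z_p)&\simeq \Sigma^{n+n\sigma}\iota \cN^{\geq n}\prism_A\{n\},
\\
\gr^n \TPR(A;\Z_p)&\simeq \Sigma^{n+n\sigma}\iota \prism_A\{n\},
\\
\gr^n \TCR(A;\Z_p)&\simeq \Sigma^{n+n\sigma}\iota \Z_p(n)(A).
\end{align*}
They are complete if $J_A$ is nilpotent, and in particular for all $A$ if $p$ is odd.
In general, their completions are the quasisyntomic sheafifications of the four theories.
\end{thm}

Here $\iota$ is the derived constant Mackey functor; see Remark \ref{iota}.
Theorem \ref{intro.1} falls short of \cite[Theorem 1.1]{Par} in one respect:
it does not assert completeness when $p=2$ and $J_A$ is not nilpotent.
That assertion is false.

\begin{thm}[Theorem \ref{sharp}]
\label{intro.2}
Let $p=2$, and let $A$ be a countable quasisyntomic $\F_2$-algebra.
Then $\THR(A;\Z_2)$ has a complete exhaustive multiplicative filtration with the above graded pieces if and only if $J_A$ is nilpotent.
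For $A=\F_2[x_1,x_2,\ldots]$ there is no such filtration, natural or not.
\end{thm}

The rings $k[x]/x^e$ and $\cO_K/\omega^n$ in the applications of \cite{Par} have nilpotent $J_A$, so the correction does not affect them.
As in \cite{Par}, the central step is the following statement, which holds at all primes.

\begin{thm}[Theorem \ref{THR}]
If $S$ is quasiregular semiperfectoid, then $\THR(S;\Z_p)$ is strongly even.
\end{thm}

Park's proof of this has two long ingredients.
The first is the completeness of the real Hochschild--Kostant--Rosenberg filtration, proved in \cite[\S 6]{Par} by adapting Quillen's convergence theorem.
We resolve a \emph{surjection} of rings by surjections of the form $\Z[X,Y]\to\Z[X]$.
On these the filtration is the slice filtration, so completeness is automatic.
Such resolutions are used by Mao \cite{Mao} for crystalline cohomology.
The second ingredient is the computation of $\THR$ of perfectoid rings in \cite{HP}.
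We need only one family of perfectoid rings, and for it $\THR/p$ is a sum of copies of $\THR(\F_p)$.
This step is a real version of arguments over spherical monoid rings in \cite[\S 11]{BMS} and \cite{KN}.

\medskip

The overall plan is that of \cite{BMS} and \cite{Par},
and our proof of descent is a repaired form of the one in \cite[\S 7]{Par}.
The ideal $J_A$ appears in \cite[\S 6]{Par}; see \cite{Dot} for the case of fields.
No result of \cite{Par}, \cite{HP}, \cite{Yan}, or \cite{AKQ} is used.

\subsection*{Convention}
A prime $p$ is fixed.
Rings are commutative and carry the trivial involution.
We write $\rho:=1+\sigma$.
Filtrations are decreasing and indexed by $\Z$.
A filtration is complete if its limit vanishes, and multiplicative if it is a filtered $\E_\infty$-algebra.
As in \cite{BMS}, the sheaf condition is descent along \v{C}ech nerves of quasisyntomic covers.

\section{Reminders on real topological cyclic homology}

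For $X\in\Sp^{\Z/2}$, write $i^*X$ for the underlying spectrum and $\Phi X$ for the geometric fixed points.
Connectivity and truncations refer to the homotopy Mackey functors $\ul{\pi}_*$, and $n$-connective means $\ul{\pi}_j=0$ for $j<n$.
By the isotropy separation sequence
\[
(i^*X)_{h\Z/2}\to X^{\Z/2}\to \Phi X,
\]
$X$ is zero, or connective, if and only if $i^*X$ and $\Phi X$ are.
The norm $N\colon\Sp\to\Sp^{\Z/2}$ satisfies $i^*NY\simeq Y\wedge Y$ and $\Phi NY\simeq Y$.
A \emph{$p$-adic equivalence} is a map that becomes an equivalence modulo $p$.

Let $\iota$ be the colimit preserving symmetric monoidal functor from $\rD(\Z)$ to $\rH\ul{\Z}$-modules given by inflation followed by extension of scalars to $\rH\ul{\Z}$.
The natural maps $M\to(\iota M)^{\Z/2}\to i^*\iota M$ are equivalences, since they are for $M=\Z$.
Hence $\iota$ preserves limits and $p$-completions too, and $\iota M=\rH\ul{M}$ for an abelian group $M$.

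\begin{rmk}
\label{iota}
In \cite{Par}, $\iota$ is described as inflation alone, but it is used through the formula $\iota M=\rH\ul{M}$, as in \cite[Example 10.2]{Par}.
The extension of scalars is necessary.
For odd $p$ we have $\Phi\THR(\F_p)=0$, so the inflation of $\rH\F_p$ is not a $\THR(\F_p)$-algebra and cannot be $\gr^0$.
\end{rmk}

We use the definitions of \cite{QS22}.
Let $\cC$ be the $\infty$-category of $\Z/2$-spectra with $S^\sigma$-action.
The forgetful functor $\cC\to\Sp^{\Z/2}$ is conservative and symmetric monoidal, it preserves limits and colimits, and it is $t$-exact for the pointwise $t$-structure.
The $\Z/2$-space $BS^\sigma$ is $\CP^\infty$ with complex conjugation, which has one cell $D(n\rho)$ for each $n\geq 0$.
Therefore, for $X\in\cC$:
\begin{equation}
\label{cells}
\begin{gathered}
\text{$X^{hS^\sigma}$ is the limit of a tower with fibers $\Sigma^{-n\rho}X$, $n\geq 0$;}
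\\
\text{$X_{hS^\sigma}$ is the colimit of a sequence with cofibers $\Sigma^{n\rho}X$, $n\geq 0$.}
\end{gathered}
\end{equation}
The Tate construction sits in the norm cofiber sequence \cite{QS21}
\begin{equation}
\label{norm}
X^{hS^\sigma}\to X^{tS^\sigma}\to\Sigma^\rho X_{hS^\sigma}.
\end{equation}

For a normed $\Z/2$-spectrum $A$, the tensor $\THR(A)$ of $A$ with $S^\sigma$ is an algebra in $\cC$.
It has an equivariant augmentation $\THR(A)\to A$, which has a section after forgetting the action.
We have
\begin{equation}
\label{formula}
\THR(A)\simeq A\wedge_{NA}A,
\qquad
\Phi\THR(A)\simeq \Phi A\wedge_{i^*A}\Phi A.
\end{equation}
So $\THR$ preserves connective objects and $p$-adic equivalences.
For a map $R\to A$, put
\begin{equation}
\label{relative}
\THR(A/R):=\THR(A)\wedge_{\THR(R)}R\simeq A\wedge_{NA\wedge_{NR}R}A.
\end{equation}
This preserves colimits in the arrow $R\to A$, and $\THR(R/R)\simeq R$.
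In particular,
\begin{equation}
\label{basechange}
\THR(A/R)\wedge_RR'\simeq\THR(A\wedge_RR'/R').
\end{equation}
A ring $A$ is regarded as the normed spectrum $\rH\ul{A}$, and we write $\HR(S/P)$ for $\THR(S/P)$ when $P$ and $S$ are rings.
A commutative monoid $M$ with trivial involution gives a normed spectrum $\Sphere[M]$, with $\rH\ul{A}\wedge\Sphere[M]\simeq\rH\ul{A[M]}$.
On geometric fixed points, $N\Sphere[M]\to\Sphere[M]$ is induced by the squaring map of $M$.

The $p$-completions of $\THR(A)^{hS^\sigma}$ and $\THR(A)^{tS^\sigma}$ are $\TCR^-(A;\Z_p)$ and $\TPR(A;\Z_p)$.
By \cite{QS22}, there are natural maps of $\E_\infty$-algebras
\[
\varphi,\can\colon\TCR^-(A;\Z_p)\to\TPR(A;\Z_p)
\]
refining the nonequivariant ones, and $\TCR(A;\Z_p)$ is their equalizer.

The only equivariant computation that we quote is real B\"okstedt periodicity \cite[\S 5]{DMPR}:
\begin{equation}
\label{Fp}
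\THR(\F_p)\simeq\bigoplus_{n\geq 0}\Sigma^{n\rho}\rH\ul{\F_p}.
\end{equation}

Recall that a quasisyntomic ring $S$ is \emph{quasiregular semiperfectoid} if it receives a map from a perfectoid ring and the Frobenius of $S/p$ is surjective.
Such rings have $J_S=0$.
We use the following nonequivariant results of \cite{BMS}.
\begin{enumerate}
\item[(B1)]
Every $A\in\QSyn$ has a cover $A\to S^0$ whose \v{C}ech nerve $S^\bullet$ lies in $\QRSP$.
A sheaf $F$ on $\QRSP$ with values in a presentable $\infty$-category extends uniquely to a sheaf on $\QSyn$.
This \emph{unfolding} is the right Kan extension, and its value at $A$ is $\Tot F(S^\bullet)$.
See \cite[\S 4, Proposition 4.31]{BMS}.
\item[(B2)]
On $\QRSP$, the spectra $\THH(-;\Z_p)$, $\TC^-(-;\Z_p)$, and $\TP(-;\Z_p)$ are even.
Their groups $\pi_{2n}$ are $\rD(\Z)$-valued sheaves, which unfold to $\cN^n\prism\{n\}$, $\cN^{\geq n}\prism\{n\}$, and $\prism\{n\}$.
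The equalizer of $\varphi$ and $\can$ between the last two is $\Z_p(n)$.
See \cite[Theorem 1.12, \S 7]{BMS}.
\item[(B3)]
If $R$ is perfectoid, then $\pi_*\THH(R;\Z_p)=R[u]$ with $\lvert u\rvert=2$.
For an $R$-algebra $S\in\QRSP$, the complex $(\wedge^n_S\L_{S/R})_p^\wedge[-n]$ lies in degree $0$.
See \cite[Theorem 6.1, Lemmas 4.25 and 5.14]{BMS}.
\item[(B4)]
If $A\in\QSyn$ is an algebra over a perfectoid ring $R$, then $\cN^n\prism_A\{n\}$ has a finite filtration with quotients $(\wedge^j_A\L_{A/R})_p^\wedge[-j]$ for $0\leq j\leq n$.
See \cite[\S 7]{BMS}.
\end{enumerate}

\section{Strongly even \texorpdfstring{$\Z/2$}{Z/2}-spectra}

The material of this section is known; see \cite{HM}, \cite[Lemma 1.2]{Gre}, and \cite[\S 2]{AKQ}.
We include the proofs because they are short.

\begin{df}
A $\Z/2$-spectrum $X$ is \emph{strongly even} if, for all $n$, the group $\pi_{2n+1}i^*X$ vanishes and $\res\colon\pi_{n\rho}^{\Z/2}X\to\pi_{2n}i^*X$ is bijective.
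\end{df}

For example, $\rH\ul{M}$ is strongly even for every abelian group $M$.
Indeed, $S^{n\rho}$ is $1$-connective for $n>0$, so $\pi_{n\rho}^{\Z/2}\rH\ul{M}=0$ for $n\neq 0$.

\begin{lem}
\label{closure}
A $\Z/2$-spectrum $X$ is strongly even if and only if $\pi^{\Z/2}_{n\rho-j}X=0$ for all $n$ and $j=1,2,3$.
Consequently:
\begin{enumerate}
\item[\textup{(1)}] Strong evenness is preserved by $\Sigma^{\pm\rho}$, extensions, sums, and filtered colimits.
\item[\textup{(2)}] The limit of a tower $\cdots\to X_1\to X_0\to 0$ with strongly even fibers is strongly even.
\item[\textup{(3)}] If $X$ is $p$-complete and $X/p$ is strongly even, then so is $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Abbreviate $\pi_V:=\pi_V^{\Z/2}X$ and $\pi_m^e:=\pi_mi^*X$.
The cofiber sequence $(\Z/2)_+\to S^0\to S^\sigma$ gives the exact sequence
\begin{gather*}
\pi^e_{2n+1}\to\pi_{(n+1)\rho-1}\to\pi_{n\rho}\xrightarrow{\res}\pi^e_{2n}\to\pi_{(n+1)\rho-2}
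\\
\to\pi_{n\rho-1}\to\pi^e_{2n-1}\to\pi_{(n+1)\rho-3}\to\pi_{n\rho-2}.
\end{gather*}
This proves the criterion, and (1) follows.
In (2), the transition maps are surjective on $\pi_{n\rho}^{\Z/2}$, so the Milnor sequence gives the required vanishing.
In (3), the groups in the criterion are derived $p$-complete and vanish modulo $p$, so they vanish.
\end{proof}

Put $P_{2n}:=\Sigma^{n\rho}\tau_{\geq 0}\Sigma^{-n\rho}$.
This is the even part of the regular slice filtration, but we need only this formula.
It is the coreflection onto $\Sigma^{n\rho}\Sp^{\Z/2}_{\geq 0}$.
These subcategories decrease with $n$, and the smash product adds their indices.
Hence $X\mapsto P_{2\bullet}X$ is a lax symmetric monoidal functor to filtered $\Z/2$-spectra.
Since $S^{n\rho}$ is $n$-connective for $n\geq 0$,
\begin{equation}
\label{bounds}
\begin{gathered}
\text{$P_{2n}X$ is $n$-connective for $n\geq 0$,}
\\
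\text{$X/P_{2n}X$ is $(n-1)$-truncated for $n\leq 0$.}
\end{gathered}
\end{equation}
So the filtration is complete and exhaustive.

\begin{lem}
\label{slices}
For strongly even $X$, there is a natural equivalence
\[
P_{2n}X/P_{2n+2}X\simeq\Sigma^{n\rho}\iota\,\pi_{2n}i^*X.
\]
Hence a map $f$ of strongly even $\Z/2$-spectra is an equivalence if $i^*f$ is.
\end{lem}
\begin{proof}
We may assume $n=0$.
Since $\pi_1i^*X=0$, both $i^*$ and $\Phi$ of $\Sigma^{-\rho}\tau_{\geq 1}X$ are connective.
So $\tau_{\geq 1}X$ lies in $\Sigma^\rho\Sp^{\Z/2}_{\geq 0}$.
All objects of this subcategory are $1$-connective, so $P_2X\simeq\tau_{\geq 1}X$.
The quotient is therefore $\rH\ul{\pi}_0X$, and a Mackey functor with bijective restriction is constant.
Naturality involves no higher coherences, because Mackey functors form a $1$-category.
\end{proof}

\section{The real Hochschild--Kostant--Rosenberg filtration of a surjection}

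\begin{lem}
\label{sphere}
For the map $\Sphere[y]\to\Sphere$ sending $y$ to $0$, we have $\THR(\Sphere/\Sphere[y])\simeq\bigoplus_{n\geq 0}S^{n\rho}$.
\end{lem}
\begin{proof}
By \eqref{relative}, $\THR(\Sphere/\Sphere[y])\simeq\Sphere\wedge_D\Sphere$ with $D:=\Sphere\wedge_{N\Sphere[y]}\Sphere[y]$.
These are bar constructions on graded objects, with $y$ in weight $1$.
The weight $0$ part of $D$ is $\Sphere$.
The weight $1$ part is the cofiber of the weight $1$ part of $N\Sphere[y]\to\Sphere[y]$.
That map is $(\Z/2)_+\to S^0$, so its cofiber is $S^\sigma$.
The higher weights vanish, because they vanish in
\[
i^*D\simeq\Sphere\wedge_{\Sphere[y_1,y_2]}\Sphere[y]
\quad\text{and}\quad
\Phi D\simeq\Sphere\wedge_{\Sphere[y^2]}\Sphere[y].
\]
The $n$th quotient of the skeletal filtration of $\Sphere\wedge_D\Sphere$ is therefore $\Sigma^n(S^\sigma)^{\wedge n}=S^{n\rho}$.
It lies in weight $n$, so the filtration splits.
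\end{proof}

\begin{prop}
\label{HKR}
Let $P\to S$ be a surjection of rings.
Then $\HR(S/P)$ has a filtration with $\Fil^0=\HR(S/P)$ such that, for $n\geq 0$, the term $\Fil^n$ is $n$-connective and
\[
\gr^n\simeq\Sigma^{n\rho}\iota\big(\wedge^n_S\L_{S/P}[-n]\big).
\]
\end{prop}
\begin{proof}
Call a surjection \emph{standard} if it is $\Z[X,Y]\to\Z[X]$, $Y\mapsto 0$, for sets of variables $X$ and $Y$.
Such an arrow is the coproduct of the identity of $\rH\ul{\Z[X]}$ and copies of $\Sphere[y]\to\Sphere$.
Hence
\[
\HR(\Z[X]/\Z[X,Y])\simeq\rH\ul{\Z[X]}\wedge\bigwedge_{y\in Y}\THR(\Sphere/\Sphere[y]),
\]
which is strongly even by Lemma \ref{sphere}.
Moreover, the cotangent complex $\L$ of a standard surjection is a free module in homological degree $1$.
So the graded piece $\wedge^n\L[n]$ of the ordinary Hochschild--Kostant--Rosenberg filtration lies in degree $2n$, and $\pi_{2n}\HH\simeq\wedge^n\L[-n]$ naturally.

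Now let $I:=\ker(P\to S)$.
The forgetful functor from rings with an ideal to pairs of sets has the left adjoint $(X,Y)\mapsto(\Z[X,Y],(Y))$.
Let $(P_\bullet,I_\bullet)\to(P,I)$ be the associated simplicial resolution, and put $S_\bullet:=P_\bullet/I_\bullet$.
The maps $P_\bullet\to P$ and $I_\bullet\to I$ are weak equivalences, hence so is $S_\bullet\to S$.
Each $P_k\to S_k$ is standard, and $\HR(S/P)\simeq\lvert\HR(S_\bullet/P_\bullet)\rvert$.
Define
\[
\Fil^n:=\lvert P_{2n}\HR(S_\bullet/P_\bullet)\rvert.
\]
This is $n$-connective by \eqref{bounds}.
By Lemma \ref{slices},
\[
\gr^n\simeq\Sigma^{n\rho}\iota\,\big\lvert\wedge^n\L_{S_\bullet/P_\bullet}[-n]\big\rvert\simeq\Sigma^{n\rho}\iota\big(\wedge^n_S\L_{S/P}[-n]\big).
\qedhere
\]
\end{proof}

\section{Quasisyntomic sheaves}

\begin{lem}
\label{kernel}
For a ring $A$, the kernel $K$ of $\ul{\pi}_0\THR(A)\to\ul{A}$ vanishes at the free orbit.
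Its value at the fixed orbit is isomorphic to $J_A$, compatibly with products.
\end{lem}
\begin{proof}
This also follows from \cite[Corollary 5.2]{DMPR}.
The augmentation has a section, so its fiber $Q$ is connective with $\ul{\pi}_0Q=K$.
Since $\pi_0\THH(A)=A$, we have $\pi_0i^*Q=0$, and so $\pi_0^{\Z/2}Q\cong\pi_0\Phi Q$.
Thus $\Phi$ identifies $\pi_0^{\Z/2}Q$ with the kernel of $\pi_0\Phi\THR(A)\to\pi_0\Phi\rH\ul{A}$.
The target is the cokernel $\ol{A}$ of the transfer, and $a\in A$ acts on it through its norm $a^2$.
By \eqref{formula}, the map is the multiplication $\ol{A}\otimes_{\ol{A}^{[2]}}\ol{A}\to\ol{A}$.
\end{proof}

\begin{thm}
\label{descent}
Let $A\to B$ be a quasisyntomic cover with \v{C}ech nerve $B^\bullet$, and assume that $J_A$ is nilpotent.
Then $F(A)\simeq\Tot F(B^\bullet)$ if $F$ is the $p$-completion of $\THR$, $\TCR^-$, $\TPR$, or $\TCR$.
\end{thm}
\begin{proof}
Put $E:=\THR(A)$, and let $E^m$ be the $(m+1)$-fold smash power of $\THR(B)$ over $E$ in $\cC$.
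Since $\THR$ preserves pushouts and $p$-adic equivalences, $E^m/p\simeq\THR(B^m)/p$.
Let $G\colon\cC\to\Sp$ be one of the functors $X\mapsto X^H$ and $X\mapsto(X_{hS^\sigma})^H$, where $H\subset\Z/2$.
It preserves colimits and connective objects.
Call an $E$-module $M$ in $\cC$ \emph{good} if
\[
G(M)\to\Tot G(M\wedge_EE^\bullet)
\]
is an equivalence for all these $G$.
Good modules are closed under shifts and extensions.

It suffices to show that $E/p$ is good.
Indeed, this gives descent for the $p$-completions of $\THR$ and $\THR_{hS^\sigma}$.
The case of $\TCR^-$ follows because $(-)^{hS^\sigma}$ preserves limits, that of $\TPR$ follows from \eqref{norm}, and that of $\TCR$ by taking equalizers.

Step 1. \emph{Modules over $A/p$.}
Give $k:=\rH\ul{A/p}$ and $k':=\rH\ul{B/p}$ the trivial action.
We claim that every $k$-module $M$ in $\cC$, viewed as an $E$-module through the augmentation, is good.
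The cosimplicial object $M\wedge_EE^\bullet$ is the Amitsur complex of the $k$-algebra $Q:=k\wedge_EE^0$ with coefficients in $M$.
The augmentation of $\THR(B)$ gives a $k$-algebra map $Q\to k'$, so the algebra map $k'\to k'\wedge_kQ$ has a retraction.
Therefore the augmented cosimplicial object $M\to M\wedge_EE^\bullet$ becomes split after applying $k'\wedge_k-$.

By Lazard's theorem, $B/p$ is a filtered colimit of finite free $A/p$-modules.
So for every $k$-module $Y$ we have, naturally,
\[
\pi_jG(k'\wedge_kY)\cong B/p\otimes_{A/p}\pi_jG(Y).
\]
As $A/p\to B/p$ is faithfully flat, the complex
\[
0\to\pi_jG(M)\to\pi_jG(M\wedge_EE^0)\to\pi_jG(M\wedge_EE^1)\to\cdots
\]
is exact for every $j$.
This proves the claim.

Step 2. \emph{D\'evissage.}
The object $M:=\ul{\pi}_j(E/p)$ is a module over $\ul{\pi}_0E$ in the heart of $\cC$, and it is killed by $p^2$.
Let $\mathfrak{a}:=(p,K)$ be the kernel of $\ul{\pi}_0E\to\ul{A/p}$.
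By Lemma \ref{kernel} and the assumption on $J_A$, the filtration $\mathfrak{a}^rM$ of $M$ is finite.
Its quotients are $k$-modules, so $M$ is good by Step 1.
Hence every $\tau_{\leq j}(E/p)$ is good.
Finally, the fiber of
\[
G(E/p\wedge_EE^m)\to G(\tau_{\leq j}(E/p)\wedge_EE^m)
\]
is $(j+1)$-connective for all $m\geq -1$, where $E^{-1}:=E$.
Passing to the limit over $j$ shows that $E/p$ is good.
\end{proof}

\section{\texorpdfstring{$\THR$}{THR} of quasiregular semiperfectoid rings}

Put $\cO:=\Z[z^{1/p^\infty}]/(z-p)$.
Let $M$ be a commutative monoid whose $p$th power map is bijective.
The ring $R:=\cO[M]_p^\wedge$ is perfectoid, since it is $p$-torsion free and Frobenius induces $R/z^{1/p}\cong R/p$.

\begin{prop}
\label{perfectoid}
For such $R$, there is a class $\tilde{u}\in\pi_\rho^{\Z/2}\THR(R;\Z_p)$ giving a cofiber sequence of $\THR(R;\Z_p)$-modules
\[
\Sigma^\rho\THR(R;\Z_p)\xrightarrow{\tilde{u}}\THR(R;\Z_p)\to\rH\ul{R},
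\]
in which the second map is the augmentation.
\end{prop}
\begin{proof}
Put $L:=z^{\N[1/p]}\times M$ and $P:=\cO[M]$.
Then $\rH\ul{P}\simeq\rH\ul{\Z}\wedge_{\Sphere[z]}\Sphere[L]$, where $z$ maps to $p\in\Z$.

First, the map $\THR(P)\to\THR(P/\Sphere[L])$ is a $p$-adic equivalence.
It is a base change of $\rH\ul{\Z}\wedge\THR(\Sphere[L])\to\rH\ul{\Z}\wedge\Sphere[L]$, so it suffices to show that
\[
\rH\ul{\F_p}\wedge\THR(\Sphere[L])\to\rH\ul{\F_p}\wedge\Sphere[L]
\]
is an equivalence.
The underlying map is $\HH(\F_p[L]/\F_p)\to\F_p[L]$, which is an equivalence because $\F_p[L]$ is perfect.
If $p$ is odd, then $\Phi\rH\ul{\F_p}=0$.
If $p=2$, then squaring is an automorphism of $L$, so $\Phi\THR(\Sphere[L])\simeq\Sphere[L]$ by \eqref{formula}.

Next, put $T:=\THR(\Z/\Sphere[z])$.
The monoid $L$ is free as a $z^\N$-set, so by \eqref{basechange}, $\THR(P/\Sphere[L])\simeq T\wedge_{\Sphere[z]}\Sphere[L]$ is a sum of copies of $T$.
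The map $\Sphere[z]\to T$ factors through $\rH\ul{\Z}$, and $\rH\ul{\Z}\wedge_{\Sphere[z]}\Sphere\simeq\rH\ul{\F_p}$.
Using \eqref{basechange} again,
\[
T/p\simeq T\wedge_{\Sphere[z]}\Sphere\simeq\THR(\F_p).
\]
Thus $\THR(R)/p\simeq\THR(P)/p$ is a sum of copies of $\THR(\F_p)$.
By \eqref{Fp} and Lemma \ref{closure}(3), $\THR(R;\Z_p)$ is strongly even.

In particular, the generator $u$ of (B3) lifts to a class $\tilde{u}$ in degree $\rho$.
Its powers define a map $\bigoplus_{n\geq 0}\Sigma^{n\rho}\rH\ul{R}\to\THR(R;\Z_p)$, which is an equivalence by Lemma \ref{slices}.
So the cofiber of $\tilde{u}$ is the module $\tau_{\leq 0}\THR(R;\Z_p)\simeq\rH\ul{R}$.
\end{proof}

\begin{thm}
\label{THR}
For $S\in\QRSP$, the $\Z/2$-spectrum $\THR(S;\Z_p)$ is strongly even.
\end{thm}
\begin{proof}
Assume first that $S$ is an $\cO$-algebra.
Let $M$ be the multiplicative monoid $\lim_{x\mapsto x^p}S\cong\lim_{x\mapsto x^p}S/p$.
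It surjects onto $S/p$, so $R:=\cO[M]_p^\wedge\to S$ is surjective.
Complete the filtration of Proposition \ref{HKR} at $p$.
Its $n$th term is still $n$-connective, and by (B3) its $n$th graded piece is $\Sigma^{n\rho}\rH\ul{M_n}$ for an abelian group $M_n$.
So $\HR(S/R)_p^\wedge$ is strongly even by Lemma \ref{closure}(2).

By Proposition \ref{perfectoid}, $\THR(S;\Z_p)/\tilde{u}\simeq\HR(S/R)_p^\wedge$.
Since $\Sigma^{n\rho}\THR(S;\Z_p)$ is $n$-connective, $\THR(S;\Z_p)$ is the limit of the tower $\THR(S;\Z_p)/\tilde{u}^n$.
The fibers of this tower are $\Sigma^{n\rho}\HR(S/R)_p^\wedge$, so Lemma \ref{closure}(2) applies again.

For general $S$, let $S^\bullet$ be the \v{C}ech nerve of the quasisyntomic cover $S\to(S\otimes\cO)_p^\wedge$.
Its terms are quasiregular semiperfectoid $\cO$-algebras.
Since $J_S=0$, Theorem \ref{descent} shows that $\Tot P_{2n}\THR(S^\bullet;\Z_p)$, for $n\geq 0$, is a complete filtration of $\THR(S;\Z_p)$.
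By Lemma \ref{slices} and (B2), its graded pieces are
\[
\Sigma^{n\rho}\iota\Tot\pi_{2n}\THH(S^\bullet;\Z_p)\simeq\Sigma^{n\rho}\rH\ul{\pi_{2n}\THH(S;\Z_p)}.
\]
We conclude by Lemma \ref{closure}(2).
\end{proof}

\section{\texorpdfstring{$\TCR^-$, $\TPR$, and $\TCR$}{TCR-, TPR, and TCR} of quasisyntomic rings}

\begin{prop}
\label{TPR}
For $S\in\QRSP$, both $\TCR^-(S;\Z_p)$ and $\TPR(S;\Z_p)$ are strongly even.
\end{prop}
\begin{proof}
Put $X:=\THR(S;\Z_p)$.
By Theorem \ref{THR}, \eqref{cells}, and Lemma \ref{closure}, both $X^{hS^\sigma}$ and $X_{hS^\sigma}$ are strongly even.
They are also $p$-complete.
For $X_{hS^\sigma}$ this holds because $X$ is connective, so that each homotopy group is reached at a finite stage of \eqref{cells}.
By \eqref{norm}, $X^{tS^\sigma}$ is strongly even and $p$-complete as well.
Exact functors preserve $p$-adic equivalences, so $X^{hS^\sigma}\simeq\TCR^-(S;\Z_p)$ and $X^{tS^\sigma}\simeq\TPR(S;\Z_p)$.
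\end{proof}

\begin{thm}
\label{main}
Let $F$ be the $p$-completion of $\THR$, $\TCR^-$, $\TPR$, or $\TCR$, and let $\widehat{F}$ be its quasisyntomic sheafification.
For $A\in\QSyn$, both $F(A)$ and $\widehat{F}(A)$ have natural exhaustive multiplicative filtrations with the graded pieces listed in Theorem \ref{intro.1}.
The filtration on $\widehat{F}(A)$ is the completion of the one on $F(A)$.
If $J_A$ is nilpotent, then $F(A)\simeq\widehat{F}(A)$, so the filtration on $F(A)$ is complete.
\end{thm}
\begin{proof}
We begin on $\QRSP$, where $F$ is a sheaf by Theorem \ref{descent}.
In the first three cases, put $\Fil^nF:=P_{2n}F$.
By Theorem \ref{THR}, Proposition \ref{TPR}, and Lemma \ref{slices},
\[
\gr^nF\simeq\Sigma^{n\rho}\iota\,\pi_{2n}i^*F.
\]
This is a sheaf by (B2), because $\iota$ preserves limits.
The filtration is complete, so each $\Fil^nF$ is a sheaf.
For $\TCR$, let $\Fil^\bullet F$ be the equalizer of $P_{2\bullet}\varphi$ and $P_{2\bullet}\can$.
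A map of constant Mackey functors is determined by its underlying map, so in this case $\gr^nF\simeq\Sigma^{n\rho}\iota\Z_p(n)$.
In all four cases, $\Fil^\bullet F$ is a sheaf of complete filtered $\E_\infty$-algebras.
By \eqref{bounds}, $F/\Fil^nF$ is $(n-1)$-truncated for $n\leq 0$.

Now unfold by (B1).
The unfolding of $F$ is $\widehat{F}$, and that of $\Fil^\bullet F$ is a multiplicative filtration with
\[
\Fil^n\widehat{F}(A)\simeq\Tot\Fil^nF(S^\bullet).
\]
It is complete because limits commute.
It is exhaustive because $\widehat{F}(A)/\Fil^n\widehat{F}(A)$ is still $(n-1)$-truncated for $n\leq 0$.
Its graded pieces are as claimed by (B2), since $\Sigma^{n\rho}\iota$ commutes with $\Tot$.

Finally, form the pullback of filtered $\E_\infty$-algebras
\[
\Fil^\bullet F(A):=\Fil^\bullet\widehat{F}(A)\times_{\widehat{F}(A)}F(A),
\]
where $F(A)$ and $\widehat{F}(A)$ carry the constant filtrations.
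This is an exhaustive filtration of $F(A)$ with the same graded pieces, and its limit is the fiber of $F(A)\to\widehat{F}(A)$.
If $J_A$ is nilpotent, this fiber vanishes by Theorem \ref{descent} applied to $A\to S^0$.
\end{proof}

\section{Failure of completeness at the prime \texorpdfstring{$2$}{2}}

\begin{thm}
\label{sharp}
Let $p=2$, and let $A$ be a countable quasisyntomic $\F_2$-algebra.
Then $\THR(A;\Z_2)$ has a complete exhaustive multiplicative filtration with $\gr^n\simeq\Sigma^{n\rho}\iota\cN^n\prism_A\{n\}$ if and only if $J_A$ is nilpotent.
This condition fails for $A=\F_2[x_1,x_2,\ldots]$.
\end{thm}
\begin{proof}
One direction is Theorem \ref{main}.
Conversely, let $\Fil^\bullet$ be such a filtration, and put $G_n:=\pi_0^{\Z/2}\Fil^n$.
As an $\rH\ul{\F_2}$-module, $\THR(A)$ is already $2$-complete.
The graded pieces vanish for $n<0$, so $\Fil^0\simeq\THR(A)$.

The homotopy groups of $\THR(A)$ are countable, by \eqref{formula} and isotropy separation.
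Those of each $\gr^n$ are countable by (B4) with $R=\F_2$.
Hence each $G_n$ is countable.
Completeness and the Milnor sequence give $\lim G_n=0$ and $\lim^1G_n=0$.

We claim that $G_n\to G_0$ is zero for some $n$; the argument is Gray's \cite{Gra}.
Fix $m$, and let $H_n\subset G_m$ be the image of $G_n$ for $n\geq m$.
Then $\lim^1H_n=0$, so $G_m\to\lim_nG_m/H_n$ is surjective.
The target is uncountable unless the chain $H_n$ stabilizes, so it stabilizes.
As $m$ varies, the stable images form a tower of surjections with limit $\lim G_n=0$.
Hence they vanish, which proves the claim.

By Lemma \ref{kernel}, $J_A$ is the kernel of $\res\colon G_0\to\pi_0\THH(A)$.
Restriction is injective on $\pi_0^{\Z/2}\gr^0$, because $\gr^0$ is in the image of $\iota$.
So $J_A$ maps to zero in $\pi_0^{\Z/2}\gr^0$, and it lies in the image of $G_1$.
By multiplicativity, $J_A^n$ lies in the image of $G_n$.
Hence $J_A^n=0$ for some $n$.

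The ring $A=\F_2[x_1,x_2,\ldots]$ is countable, and it is quasisyntomic since $\L_{A/\F_2}$ is a free module.
With $\epsilon_i:=x_i\otimes 1-1\otimes x_i$, we have
\[
A\otimes_{A^{[2]}}A\cong A[\epsilon_1,\epsilon_2,\ldots]/(\epsilon_1^2,\epsilon_2^2,\ldots).
\]
So $\epsilon_1\cdots\epsilon_n$ is a nonzero element of $J_A^n$ for every $n$.
\end{proof}

\begin{rmk}
By Theorems \ref{main} and \ref{sharp}, $\THR(-;\Z_2)$ is not a quasisyntomic sheaf, contrary to \cite[Theorem 7.5]{Par}.
The proof given there lets $\HR(A/R)$ act on its homotopy Mackey functors through the augmentation to $\rH\ul{A}$.
This overlooks the kernel of the augmentation on $\ul{\pi}_0$, which we treat in Step 2 of Theorem \ref{descent}.
Theorem \ref{sharp} concerns $\THR$ only.
We do not determine when the filtrations on the other three theories are complete if $J_A$ is not nilpotent.
\end{rmk}

\end{document}
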